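\documentclass[fleqn,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Exam}{Example}

\newlist{enuma}{enumerate}{1}
\setlist[enuma]{label={\normalfont(\alph*)}}

\DeclareMathOperator{\dom}{dom}
\newcommand*{\bbT}{\mathbb{T}}
\newcommand*{\frakA}{\mathfrak{A}}
\newcommand*{\calA}{\mathcal{A}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\Flat}{\mathrm{flat}}
\newcommand*{\sing}{\mathrm{sing}}
\newcommand*{\reg}{\mathrm{reg}}
\newcommand*{\MSO}{\mathrm{MSO}}

\begin{document}
\title{Expanding Tree Algebras by Folding Runs}
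\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Blumensath's theorem that an $\MSO$-definable algebra of regular trees
has exactly one $\MSO$-definable expansion to all infinite trees.
Apart from the translation of formulae into automata, it needs only the pigeonhole principle
and K\H onig's Lemma.
\end{abstract}

\section{Introduction}

A regular language of infinite trees is determined by the regular trees it contains.
It is therefore tempting to develop the algebraic theory of such languages with regular trees
alone, as Boja\'nczyk and Idziaszek do in~\cite{BI09}.
This raises the question of whether a product that is defined on regular trees can be extended
to all trees, and in how many ways. The question is an instance of the \emph{Expansion Problem}
of Blumensath~\cite{Blu26}, who answers it in Section~4 of that article for algebras whose product
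is definable in monadic second-order logic ($\MSO$).
Writing $\bbT$ for the monad of linear trees and $\bbT^\reg$ for that of the regular ones,
his result is that every $\MSO$-definable $\bbT^\reg$-algebra has exactly one $\MSO$-definable
$\bbT$-expansion. The purpose of the present article is to simplify its proof.

There is an obvious candidate for the new product: we evaluate the defining formulae on
arbitrary trees. The difficulty is to show that this product is associative.
A~factorisation of a tree can have infinitely many different factors, these can be non-regular,
and their arities can be unbounded. So the associative law is not, on the face of it,
an $\MSO$-property of trees over a finite alphabet, and we cannot simply appeal to the existence
of regular models.

The proof in~\cite{Blu26} treats two special cases. For regular factors, it uses a game
in which the players choose pairs of trees and profiles of two automata, and which is solved by the
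B\"uchi--Landweber Theorem~\cite{BL69}. For factors with finitely many sorts, it uses a formula
quantifying over factorisations and the closure of regular languages under inverse homomorphisms.
A~further decomposition of the factors reduces the general case to these two.
Uniqueness is obtained separately, from a denseness theorem of~\cite{Blu21} and the closure of the
class of definable algebras under products.

We replace all of these steps by one operation, which we call \emph{folding:} an edge of a tree is
redirected to an ancestor in such a way that, for two given runs of parity automata,
the resulting cycle is accepting. We fold each factor of a factorisation, and then we fold
the tree that holds the factors together. Since the operation only looks at the states of the runs,
the number of labels and their arities are irrelevant.

The ingredients of this argument have a long history. Cutting a run down to a finite tree and
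looping back from its leaves is the method of Hossley and Rackoff~\cite{HR72} for the emptiness
problem. Back edges are also used in~\cite{Blu13}, where they are selected with the help of
a Ramseyan split. The decomposition of a path into cycles by means of a stack is standard in the
theory of games on graphs, see~\cite{EM79,AR14}. The idea of following two automata through two
factorisations of the same shape is due to Boja\'nczyk and Klin (it appears in~\cite{Blu20} and
underlies the game in~\cite{Blu26}), and our definition of the expanded product is the one
from~\cite{Blu26}. What we add is the observation that folding, applied on both levels of a
factorisation, is enough to prove the whole theorem.

Section~\ref{Sect:algebras} recalls the definitions, Section~\ref{Sect:foldings} contains two lemmas
on foldings, and Section~\ref{Sect:expansions} derives the theorem from them.
The simplifications are the following.
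\begin{itemize}
\item Arbitrary factorisations are handled directly, with no reduction to special cases.
\item Associativity, monotonicity, and uniqueness are all instances of a single statement,
  Proposition~\ref{Prop:comparison}.
\item We need no games, profiles, or closure properties. The only result on automata or algebras
  that we take from the literature is Rabin's translation of formulae into automata
  (Theorem~\ref{Thm:Rabin}), on which the original proof relies as well.
\end{itemize}

\section{Tree algebras}
\label{Sect:algebras}

We adopt the setting of~\cite{Blu26}. A~\emph{sort} is a finite subset~$\xi$ of a fixed countably
infinite set of \emph{variables,} and a \emph{sorted set} is a family $A = (A_\xi)_\xi$ of partially
ordered sets. Maps between sorted sets preserve sorts. We do not assume that they are monotone
unless we say so.

\begin{Def}
Let $A$ be a sorted set.
\begin{enuma}
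\item $\bbT_\xi A$ is the set of finite or infinite trees~$t$ with labels in $A + \xi$ such that
  a vertex with a label in~$A_\zeta$ has one \emph{$x$-successor} for each $x \in \zeta$ and no other
  successors, and each variable in~$\xi$ labels exactly one vertex, which is a leaf and is
  not the root. We set $\bbT A := (\bbT_\xi A)_\xi$.
\item We write $\dom(t)$ for the set of vertices of~$t$ (each identified with the sequence of
  directions leading to it), $\dom_0(t)$ for the set of those not labelled by a variable,
  $\preceq$~for the ancestor order, and $t|_v$ for the subtree at~$v$.
\item Two trees have the \emph{same shape} if they have the same vertices and carry the same
  variables at the same places. We write $s \leq t$ if $s$~and~$t$ have the same shape and
  $s(v) \leq t(v)$, for all $v \in \dom_0(s)$.
\item A tree is \emph{regular} if it has finitely many distinct subtrees.
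  The regular trees form the sorted set $\bbT^\reg A \subseteq \bbT A$.
\end{enuma}
\end{Def}

For $f : A \to B$, the map $\bbT f : \bbT A \to \bbT B$ applies~$f$ to all labels other than
variables. For $a \in A_\xi$, the tree $\sing(a)$ has a root labelled~$a$ whose $x$-successor is the
variable~$x$. The \emph{flattening} $\Flat(T) \in \bbT A$ of $T \in \bbT\bbT A$ is obtained by
plugging the \emph{factors}~$T(v)$ into each other: the variable~$x$ of~$T(v)$ is replaced by the
factor (or the variable) at the $x$-successor of~$v$.
These operations make $\bbT$ a monad, and $\Flat$ maps $\bbT^\reg\bbT^\reg A$ into $\bbT^\reg A$.

We regard $\dom_0(\Flat(T))$ as the disjoint union of the sets $\dom_0(T(v))$.
The inclusion of each of these sets preserves~$\prec$. So does the \emph{root map}
$\dom_0(T) \to \dom_0(\Flat(T))$, which sends~$v$ to the root of the factor~$T(v)$.

\begin{Def}
Let $\bbT^0$ be one of $\bbT^\reg$ and~$\bbT$.
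\begin{enuma}
\item A \emph{$\bbT^0$-algebra} $\frakA = \langle A,\pi\rangle$ is a sorted set~$A$ with a monotone
  map $\pi : \bbT^0 A \to A$ such that $\pi \circ \sing = \id$ and
  $\pi(\Flat(T)) = \pi(\bbT\pi(T))$, for all $T \in \bbT^0\bbT^0 A$.
\item $\frakA$ is \emph{$\MSO$-definable} if every $A_\xi$ is finite and there is a finite set
  $C \subseteq A$ of \emph{generators,} i.e., with $\pi[\bbT^0 C] = A$, such that each
  $a \in A_\xi$ has an $\MSO$-formula~$\varphi_a$ with
  \begin{align*}
    t \models \varphi_a \quad\text{iff}\quad \pi(t) \geq a\,,
    \qquad\text{for all } t \in \bbT^0_\xi C\,.
  \end{align*}
\item A \emph{$\bbT$-expansion} of a $\bbT^\reg$-algebra $\langle A,\pi\rangle$ is a
  $\bbT$-algebra $\langle A,\pi_+\rangle$ where $\pi_+$ extends~$\pi$.
\end{enuma}
\end{Def}

\begin{Rem}
As $A_\xi$ is finite, it is equivalent in~(b) to ask for formulae~$\psi_a$ expressing that
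$\pi(t) = a$. One can take $\psi_a := \varphi_a \land \bigwedge_{b \nleq a} \neg\varphi_b$
and, conversely, $\varphi_a := \bigvee_{b \geq a} \psi_b$, where $b$~ranges over~$A_\xi$.
\end{Rem}

An \emph{automaton} over a finite alphabet $C + \xi$ consists of a finite set~$Q$ of states,
an initial state, a \emph{priority} function $Q \to \omega$, and a set of transitions
$\langle q,c,(q_x)_{x \in \zeta}\rangle$, where $c$~is a letter of sort~$\zeta$ (variables have
sort~$\emptyset$). A~\emph{run} on $t \in \bbT_\xi C$ is a function $\rho : \dom(t) \to Q$ that
assigns the initial state to the root and follows a transition at every vertex.
It is \emph{accepting} if, on every infinite branch, the least priority that occurs infinitely
often is even. A~tree is \emph{accepted} if it has an accepting run.

\begin{Thm}[Rabin~\cite{Rab69}; see~\cite{Tho97} for parity automata]\label{Thm:Rabin}
For every finite set~$C$, sort~$\xi$, and $\MSO$-formula~$\varphi$, there is an automaton that accepts
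a tree $t \in \bbT_\xi C$ if, and only if, $t \models \varphi$.
\end{Thm}

\section{Foldings}
\label{Sect:foldings}

The operation we use to make trees regular is the following one.
Note that the set~$A$ of labels is arbitrary.

\begin{Def}
Let $t \in \bbT_\xi A$.
\begin{enuma}
\item A \emph{folding} of~$t$ is a partial function~$f$ on $\dom_0(t)$ such that, for all
  $v \in \dom(f)$, we have $f(v) \prec v$ and the subtree $t|_{f(v)}$ contains no variables.
\item The \emph{graph} of such a folding is obtained from~$t$ by redirecting, for each
  $v \in \dom(f)$, the edge that enters~$v$ to the vertex~$f(v)$. We denote by~$t^f$ the unravelling
  of this graph from the root.
\item We call $f$ \emph{regular} if the set
  $K_f := \{\, w \in \dom(t) \mid \text{no } v \preceq w \text{ is in } \dom(f) \,\}$ is finite.
\end{enuma}
\end{Def}

A~redirected edge starts and ends in one subtree without variables, so each variable is still
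reached by exactly one path. Hence, $t^f \in \bbT_\xi A$. The set~$K_f$ contains the root and is
closed under the edges of the graph. Thus, if $f$~is regular, then $t^f$~is the unravelling of a
finite graph and, therefore, a regular tree.

\begin{Def}
Let $\rho$ be a run on a tree~$s$.
\begin{enuma}
\item A \emph{loop} of~$\rho$ is a pair of vertices $u \prec v$ such that $\rho(u) = \rho(v)$ and the
  least priority of the states~$\rho(w)$ with $u \preceq w \prec v$ is even.
\item Let $\mu : \dom_0(t) \to \dom(s)$ be a function preserving~$\prec$.
  A~folding~$f$ of~$t$ \emph{respects~$\rho$ along~$\mu$} if $\langle\mu(f(v)),\mu(v)\rangle$ is a
  loop of~$\rho$, for every $v \in \dom(f)$.
  If $s = t$ and $\mu$~is the inclusion, we just say that $f$~\emph{respects}~$\rho$.
\end{enuma}
\end{Def}

\begin{Exam}
Let $t$ be the infinite path $abab^2ab^3\cdots$, and let $\rho$ be the run whose state at each vertex
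is the letter found there, where $a$~has priority~$0$ and $b$~has priority~$1$.
Mapping the third vertex to the first respects~$\rho$ and produces $(ab)^\omega$.
Mapping the fifth vertex to the fourth also preserves the state, but it does not respect~$\rho$.
It produces $abab^\omega$, on which the induced run is rejecting.
\end{Exam}

We need two facts. The first is that folding along loops preserves acceptance.

\begin{Lem}\label{Lem:sound}
Let $\rho$ be an accepting run of an automaton~$\calA$ on~$t$, and let $f$~be a folding of~$t$ that
respects~$\rho$. Then $\calA$~accepts~$t^f$.
\end{Lem}
\begin{proof}
Since $\rho(f(v)) = \rho(v)$, the run~$\rho$ induces a run on~$t^f$. To see that it is accepting,
consider an infinite path $w_0,w_1,\dots$ from the root in the graph of~$f$.
By the priority of an index~$n$ we mean that of $\rho(w_n)$.

We follow the path while keeping a stack of indices whose vertices form the path in~$t$ from
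the root to the current vertex. Initially, the stack contains~$0$.
If $w_n \to w_{n+1}$ is an original edge, we push $n+1$.
If it was redirected from~$v$ to~$f(v)$, we first pop, as one \emph{block,} the indices of the
vertices~$w$ with $f(v) \preceq w \prec v$, and then we push $n+1$.
The blocks are finite and disjoint, and the least priority in each block is even because $f$~respects~$\rho$.
The indices that are never popped enumerate a finite or infinite path of~$t$ starting at the root.

Let $k$ be the least priority of infinitely many indices. Only finitely many indices have a
smaller priority. If $k$~occurs infinitely often among the indices that are never popped,
it is the least priority occurring infinitely often on a branch of~$t$.
Otherwise, $k$~occurs in infinitely many blocks, and it is the least priority in all but finitely
many of these. In both cases, $k$~is even.
\end{proof}

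The second fact is that there are enough loops, even if we have to satisfy two runs at once.

\begin{Lem}\label{Lem:exists}
Let $t \in \bbT A$. For $i < 2$, let $\rho_i$ be an accepting run of some automaton on some
tree~$s_i$, and let $\mu_i : \dom_0(t) \to \dom(s_i)$ be a function preserving~$\prec$.
Then $t$~has a regular folding that respects $\rho_0$ along~$\mu_0$ and $\rho_1$ along~$\mu_1$.
\end{Lem}
\begin{proof}
Call a pair $u \prec v$ in $\dom_0(t)$ \emph{good} if $t|_u$ contains no variables and
$\langle\mu_i(u),\mu_i(v)\rangle$ is a loop of~$\rho_i$, for both~$i$.
Whenever $v$~is the second component of a good pair, let $f(v)$ be the first component of one such
pair. We only have to show that $K_f$~is finite.

Suppose not. Every vertex of~$t$ has finitely many successors, so by K\H onig's Lemma $K_f$~contains
an infinite branch $v_0 \prec v_1 \prec \cdots$.
The vertices $\mu_i(v_n)$, $n < \omega$, lie on an infinite branch~$\beta_i$ of~$s_i$.
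Let $k_i$ be the least priority occurring infinitely often on~$\beta_i$; it is even.
For all sufficiently large~$m$, the subtree $t|_{v_m}$ contains none of the finitely many variables
of~$t$, and no priority below~$k_i$ occurs on~$\beta_i$ from $\mu_i(v_m)$ onwards.
Choose such an~$m$ for which the pair of states
$\langle \rho_0(\mu_0(v_m)),\, \rho_1(\mu_1(v_m))\rangle$ is repeated at infinitely many indices
$n > m$. If $n$~is a sufficiently large one of these, then $k_i$~occurs between $\mu_i(v_m)$ and
$\mu_i(v_n)$, for both~$i$. Hence, $\langle v_m,v_n\rangle$ is good and $v_n \in \dom(f)$.
This contradicts $v_n \in K_f$.
\end{proof}

In particular, we recover Rabin's Basis Theorem~\cite{Rab72}.

\begin{Cor}\label{Cor:basis}
Let $C$ be finite. An $\MSO$-formula with a model in $\bbT_\xi C$ has one in $\bbT^\reg_\xi C$.
\end{Cor}
\begin{proof}
Take an accepting run~$\rho$ of the corresponding automaton on a model~$t$.
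By Lemma~\ref{Lem:exists}, some regular folding~$f$ of~$t$ respects~$\rho$.
By Lemma~\ref{Lem:sound}, $t^f$~is a model.
\end{proof}

\section{Expansions}
\label{Sect:expansions}

Before we know that a candidate for the product is associative, all we can use is that it is
given by formulae. Let us introduce a name for such maps.

\begin{Def}
Let $C$ be finite. A map $\alpha : \bbT C \to A$ is \emph{definable} if, for every $a \in A_\xi$,
the set $\alpha^{-1}(a) \subseteq \bbT_\xi C$ is defined by an $\MSO$-formula.
In this case, an \emph{$\alpha$-run} on~$t$ is an accepting run on~$t$ of an automaton for the
set $\alpha^{-1}(\alpha(t))$.
\end{Def}

By Theorem~\ref{Thm:Rabin}, every tree $t \in \bbT C$ has an $\alpha$-run.
By Lemma~\ref{Lem:sound},
\begin{align}\label{eq:value}
  \alpha(t^f) = \alpha(t)\,, \quad\text{for every folding $f$ that respects an $\alpha$-run on } t\,.
\end{align}
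The heart of the proof is the following comparison of two factorisations.

\begin{Prop}\label{Prop:comparison}
Let $\langle A,\pi\rangle$ be a $\bbT^\reg$-algebra. For $i < 2$, let $C_i \subseteq A$ be finite,
let $\alpha_i : \bbT C_i \to A$ be a definable map that agrees with~$\pi$ on $\bbT^\reg C_i$,
and let $T_i \in \bbT\bbT C_i$. Then
\begin{align*}
  \bbT\alpha_0(T_0) \leq \bbT\alpha_1(T_1)
  \quad\text{implies}\quad
  \alpha_0(\Flat(T_0)) \leq \alpha_1(\Flat(T_1))\,.
\end{align*}
By symmetry, the same holds with $=$ in place of~$\leq$.
\end{Prop}
\begin{proof}
Set $s_i := \Flat(T_i)$, fix an $\alpha_i$-run~$\rho_i$ on~$s_i$, and let
$\mu_i : \dom_0(T_i) \to \dom_0(s_i)$ be the root map.

\textsc{(i)} First, we fold the factors. For every $i < 2$ and $v \in \dom_0(T_i)$,
Lemma~\ref{Lem:exists} provides a regular folding~$g_{i,v}$ of~$T_i(v)$ that respects both some
$\alpha_i$-run on~$T_i(v)$ and, along the inclusion of this factor in~$s_i$, the run~$\rho_i$.
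Let $R_i \in \bbT\bbT^\reg C_i$ be the result of replacing each label~$T_i(v)$ of~$T_i$
by~$T_i(v)^{g_{i,v}}$. By~\eqref{eq:value}, and since $\alpha_i$~agrees with~$\pi$ on regular trees,
we have $\bbT\pi(R_i) = \bbT\alpha_i(T_i)$. Hence, $\bbT\pi(R_0) \leq \bbT\pi(R_1)$.

\textsc{(ii)} Next, we fold the outer tree. The trees $T_0,T_1,R_0,R_1$ have the same shape and,
therefore, the same foldings. By Lemma~\ref{Lem:exists}, they have a regular folding~$f$ that respects
$\rho_0$ along~$\mu_0$ and $\rho_1$ along~$\mu_1$.
Set $S_i := R_i^f \in \bbT^\reg\bbT^\reg C_i$. Since we have used the same folding on both sides,
\begin{align}\label{eq:labels}
  \bbT\pi(S_0) \leq \bbT\pi(S_1)\,.
\end{align}

\textsc{(iii)} Together, the two steps amount to one folding of~$s_i$, namely
\begin{align*}
  h_i(w) := \begin{cases}
              g_{i,v}(w)  &\text{if } w \in \dom(g_{i,v})\,, \\
              \mu_i(f(v)) &\text{if } w = \mu_i(v) \text{ and } v \in \dom(f)\,.
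            \end{cases}
\end{align*}
The two cases are disjoint, as $g_{i,v}$ is undefined at the root of~$T_i(v)$.
No variable of~$s_i$ lies below~$h_i(w)$: the subtree at this vertex is a subtree without variables
of the factor~$T_i(v)$ in the first case, and it is the flattening of~$T_i|_{f(v)}$ in the second.
Thus, $h_i$~is a folding, and it respects~$\rho_i$ by the choice of $g_{i,v}$~and~$f$.

We have $s_i^{h_i} = \Flat(S_i)$, because the paths of both trees are produced by the same rule.
Inside a factor~$T_i(v)$, we follow the graph of~$g_{i,v}$. On arriving at a variable~$x$, we take
the $x$-successor~$v'$ of~$v$ in the graph of~$f$ and continue at the root of~$T_i(v')$
(or stop, if $T_i(v')$ is a variable).
Using~\eqref{eq:value}, the regularity of $\Flat(S_i)$, and the associativity of~$\pi$, we obtain
\begin{align*}
  \alpha_i(s_i) = \alpha_i(\Flat(S_i)) = \pi(\Flat(S_i)) = \pi(\bbT\pi(S_i))\,.
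\end{align*}
As $\pi$~is monotone, the claim follows from~\eqref{eq:labels}.
\end{proof}

\begin{Thm}[Blumensath~\cite{Blu26}]\label{Thm:main}
Each $\MSO$-definable $\bbT^\reg$-algebra has exactly one $\MSO$-definable $\bbT$-expansion.
\end{Thm}
\begin{proof}
Let $\frakA = \langle A,\pi\rangle$ be an $\MSO$-definable $\bbT^\reg$-algebra, with finite set of
generators~$C$ and formulae~$\psi_a$ expressing that $\pi(t) = a$.
Every tree in $\bbT^\reg_\xi C$ satisfies exactly one of the finitely many formulae~$\psi_a$,
$a \in A_\xi$. By Corollary~\ref{Cor:basis}, so does every tree in~$\bbT_\xi C$.
These formulae therefore determine a definable map $\alpha : \bbT C \to A$ that agrees with~$\pi$
on regular trees. Choose $\sigma : A \to \bbT^\reg C$ such that $\pi \circ \sigma = \id$ and
$\sigma(c) = \sing(c)$, for $c \in C$. Then $\alpha \circ \sigma = \id$. We set
\begin{align*}
  \hat\sigma := \Flat \circ \bbT\sigma : \bbT A \to \bbT C
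  \quad\text{and}\quad
  \pi_+ := \alpha \circ \hat\sigma\,.
\end{align*}
We show that $\pi_+$~\textsc{(i)}~extends~$\pi$, \textsc{(ii)}~is monotone, \textsc{(iii)}~is
associative, and \textsc{(iv)}~is $\MSO$-definable, and that \textsc{(v)}~there is no other such
expansion. In \textsc{(ii)}~and~\textsc{(iii)}, we use Proposition~\ref{Prop:comparison} with
$\alpha_0 = \alpha_1 = \alpha$.

\textsc{(i)} For $t \in \bbT^\reg A$, we have $\bbT\sigma(t) \in \bbT^\reg\bbT^\reg C$. Hence,
\begin{align*}
  \pi_+(t) = \pi(\Flat(\bbT\sigma(t))) = \pi(\bbT(\pi \circ \sigma)(t)) = \pi(t)\,.
\end{align*}
In particular, $\pi_+ \circ \sing = \id$.

\textsc{(ii)} Given $t_0 \leq t_1$ in~$\bbT A$, set $T_i := \bbT\sigma(t_i)$.
Then $\bbT\alpha(T_i) = t_i$, and the proposition yields $\pi_+(t_0) \leq \pi_+(t_1)$.

\textsc{(iii)} Given $T \in \bbT\bbT A$, set $T_0 := \bbT\hat\sigma(T)$ and
$T_1 := \bbT\sigma(\bbT\pi_+(T))$. Then $\bbT\alpha(T_0) = \bbT\pi_+(T) = \bbT\alpha(T_1)$.
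By the monad laws, $\Flat(T_0) = \hat\sigma(\Flat(T))$. So the proposition yields
\begin{align*}
  \pi_+(\Flat(T)) = \alpha(\Flat(T_0)) = \alpha(\Flat(T_1)) = \pi_+(\bbT\pi_+(T))\,.
\end{align*}

\textsc{(iv)} The set~$C$ generates $\langle A,\pi_+\rangle$ by~\textsc{(i)}.
On~$\bbT C$, the map~$\hat\sigma$ is the identity, so $\pi_+$~coincides there with the definable
map~$\alpha$.

\textsc{(v)} For $i < 2$, let $\langle A,\pi_i\rangle$ be an $\MSO$-definable $\bbT$-expansion
of~$\frakA$, with a finite set of generators~$C_i$ witnessing definability.
The restriction~$\alpha_i$ of~$\pi_i$ to~$\bbT C_i$ is definable and agrees with~$\pi$ on regular trees.
Choose $\sigma_i : A \to \bbT C_i$ with $\alpha_i \circ \sigma_i = \id$.
Given $t \in \bbT A$, set $T_i := \bbT\sigma_i(t)$. Then $\bbT\alpha_0(T_0) = t = \bbT\alpha_1(T_1)$.
By the associativity of~$\pi_i$ and the proposition,
\begin{equation*}
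  \pi_0(t) = \alpha_0(\Flat(T_0)) = \alpha_1(\Flat(T_1)) = \pi_1(t)\,. \qedhere
\end{equation*}
\end{proof}

\section{Conclusion}

We have seen that the passage from regular trees to arbitrary ones in Theorem~\ref{Thm:main}
comes down to a pumping argument: two factorisations of the same shape can be made regular
simultaneously, on both levels, without changing their values or those of the factors that remain.

Two hypotheses were essential for this. Definability provides the runs that tell us where to fold.
Linearity ensures that each vertex of~$T$ corresponds to a single factor of~$\Flat(T)$,
so that a run on the flattening assigns one state to it. If variables may be repeated,
different copies of a factor can carry different runs, and the argument does not apply as it stands.
It also says nothing about the expansions from thin trees to arbitrary ones, whose classification is
left open in~\cite{Blu26}.

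\end{document}
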